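# A short proof of the main theorems on intermediate Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlösser defined intermediate Macdonald polynomials for every affine root system, every parabolic subgroup $W_J$ of the finite Weyl group, and every character of $W_J$. We give a short proof of their leading terms, orthogonality, completeness, eigenvalue equations and norms, in the same generality. It rests on the fact that a Demazure–Lusztig operator spreads a monomial along a chord of a sphere. We also give a short proof of Schlösser's description of spherical vectors, and we correct the printed norm formula.

## 1. Introduction

Intermediate Macdonald polynomials are partial Hecke symmetrisations of the nonsymmetric Macdonald polynomials $E_\mu$.

**Known results.** The case of the full Weyl group is in Macdonald's book [M, §5.7]. In type $A$ the polynomials go back to Baker, Dunkl and Forrester [BDF]. Baratta [B] computed their expansion in the $E_\mu$, their normalisation and their norms; see also Lapointe [L] and Goodberry [G]. Feigin, Khoroshkin and Makedonskyi [FKM] obtained the orthogonal basis for the trivial character, reduced root systems and one Hecke parameter. The general results, Theorems 1 and 2 below, are due to Schlösser [S, §§4–5]. Venkateswaran [V] independently obtained a form of Theorem 2 from explicit Poincaré–Birkhoff–Witt (PBW) expansions.

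The arguments in [M, B, G, S] start from the formulas for $T_iE_\mu$, which come from the spectral theory of the Cherednik operators. To normalise the symmetrisation, [B] then uses a Cauchy kernel. In [S] one factors the symmetriser over minimal coset representatives and follows the highest monomial through the Bruhat order. Orthogonality is proved there by separating eigenvalues for positive labels and using Zariski density.

**What is new.** The contribution is the proof, which has three simplifications.

1. We do not import the formulas for $T_iE_\mu$. The operator $T_i$ is unitary and block triangular in an orthogonal basis, so it is block diagonal (Lemma A).
2. We read off the coefficient of the *lowest* monomial in an orbit instead of the highest. This coefficient obeys an exact one-term identity (Lemma B), which gives uniqueness, the vanishing criterion and the normalisation at once.
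3. Theorem 2 follows from using the PBW theorem in both orders, without computing any coefficient.

Thus we need no intertwiners, separation of eigenvalues, density argument, coset representatives or factorisation of symmetrisers. Once the $E_\mu$ are given, the orthogonal basis theorem does not use the Cherednik operators at all. We use no result proved in [S]. Our inputs are the basic facts of the nonsymmetric theory listed below, which [S] also assumes.

Some ideas are standard. The action of the $T_i$ on the monomials of one orbit is Deodhar's parabolic module [D]. Orthogonality is immediate once the expansions in the $E_\mu$ are known to have disjoint supports, as they are in [B, G]. The norm computation is a shortened form of the pairing argument in [M, §5.7]. The use of idempotents in Section 4 is familiar from the Satake isomorphism.

## 2. Setting and statement

### Standard facts

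Fix any of Macdonald's affine root data, possibly reducible or of type $(C_n^\vee,C_n)$, with labels $k$ and dual labels $k'$. It comes with a finite reduced root system $R$, simple roots $\alpha_i$ ($i\in I_0$), a Weyl group $W_0$, and lattices $L,L'$ in a Euclidean space.

The ground field $K$ contains powers $q^x$ ($x\in\mathbb R$), transcendental over $\mathbb Q$ for $x\ne0$. It has an involution $*$ with $(q^x)^*=q^{-x}$. Let $A=K[L]$, and write $[\mu]f$ for the coefficient of $e^\mu$ in $f\in A$. For $\alpha\in R$ put
$$\tau_\alpha=q^{(k'(\alpha^\vee)+k'(2\alpha^\vee))/2},\qquad \upsilon_\alpha=q^{(k'(\alpha^\vee)-k'(2\alpha^\vee))/2},$$
where the label of a non-root is $0$. These depend only on the $W_0$-orbit of $\alpha$. Write $\tau_i,\upsilon_i$ when $\alpha=\alpha_i$, and put
$$\mathbf b(t,u;z)=\frac{t-t^{-1}+(u-u^{-1})z}{1-z^2}.$$

**(F1)** [M, §4.3] The operators
$$T_i=\tau_is_i+\mathbf b(\tau_i,\tilde\tau_i;e^{a_i})(1-s_i)\qquad(i\in I_0)$$
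on $A$ satisfy the braid relations and $T_i^{-1}=T_i-\tau_i+\tau_i^{-1}$. Here $a_i\in L$ is a positive multiple of $\alpha_i$, and $\tilde\tau_i$ is a power of $q$. For $\mu\in L$ we have $\mu-s_i\mu=na_i$ with $n\in\mathbb Z$, and $n$ is even if $\tilde\tau_i\neq\tau_i$.

**(F2)** [M, §5.1] The normalised constant term form $(\cdot,\cdot)$ on $A$ is linear in its first argument and $*$-linear in its second. Each $T_i$ is unitary: $(T_if,g)=(f,T_i^{-1}g)$.

**(F3)** [M, §§2.7, 5.2] The polynomials $E_\mu\in e^\mu+\sum_{\nu<\mu}Ke^\nu$ form an orthogonal basis of $A$, with $(E_\mu,E_\mu)\neq0$. We need only two properties of Macdonald's order. With $C=\sum_i\mathbb R_{\ge0}\alpha_i$, they are:

- **(O1)** If $\nu<\mu$, then either $|\nu|<|\mu|$, or $|\nu|=|\mu|$ and $\nu-\mu\in C$.
- **(O2)** If $\langle\mu,\alpha_i\rangle>0$, then $\mu<s_i\mu$.

Property (O1) is immediate from the definition of the order: a lower dominant weight is shorter, and descending within a $W_0$-orbit adds positive multiples of positive roots.

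**(F4)** [M, §§2.8, 4.2, 5.2] The Cherednik operators $Y^\xi$ ($\xi\in L'$) satisfy $Y^\xi E_\mu=q^{-\langle\xi,r(\mu)\rangle}E_\mu$. The spectral vector $r=r_{k'}$ satisfies $r(s_i\mu)=s_ir(\mu)$ if $s_i\mu\neq\mu$. The Bernstein relation at $\xi=\alpha_i^\vee$ reads
$$Y^{\alpha_i^\vee}T_i-T_iY^{-\alpha_i^\vee}=(\tau_i-\tau_i^{-1})Y^{\alpha_i^\vee}+\upsilon_i-\upsilon_i^{-1}.$$

As in [S], these facts are standing assumptions. They exclude the exceptional labels at which the form or the $E_\mu$ degenerate. We do not assume that the labels are positive.

### The polynomials

Fix $J\subset I_0$ and a character $\epsilon:W_J\to\{\pm1\}$. Let $R_J$ be the root system of $W_J$, and $w_J$ its longest element. For $\alpha\in R_J$ put
$$\chi_\alpha=\begin{cases}\tau_\alpha&\text{if }\epsilon(s_\alpha)=1,\\-\tau_\alpha^{-1}&\text{if }\epsilon(s_\alpha)=-1,\end{cases}$$
and let $\chi_j=\chi_{\alpha_j}$. Define $T_w,\tau_w,\chi_w$ as products along a reduced word for $w$. Set
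$$A^\chi=\{f\in A: T_jf=\chi_jf\text{ for all }j\in J\},\qquad U=\sum_{w\in W_J}\chi_wT_w.$$
For $j\in J$, pairing $w$ with $s_jw$ shows that $1+\chi_jT_j$ is a left factor of $U$. Likewise it is a right factor. Since $(T_j-\chi_j)(1+\chi_jT_j)=0$, we get
$$T_jU=UT_j=\chi_jU.\tag{1}$$

Call $\lambda\in L$ *$J$-dominant* if $\langle\lambda,\alpha_j\rangle\ge0$ for all $j\in J$. By [H, §1.12], each $W_J$-orbit contains exactly one $J$-dominant $\lambda$, and its stabiliser $W_{J,\lambda}$ is generated by the $s_j$ that it contains. Similarly, $\bar\lambda=w_J\lambda$ is the only $J$-antidominant element of the orbit. By (O2), a minimal element of the finite set $W_J\lambda$ is $J$-dominant, and a maximal one is $J$-antidominant. Hence
$$\lambda\le\mu\le\bar\lambda\qquad(\mu\in W_J\lambda).\tag{2}$$

Call $\lambda$ *admissible* if $\epsilon$ is trivial on $W_{J,\lambda}$. In that case $\chi_w=\tau_w$ for $w\in W_{J,\lambda}$.

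For a parabolic subgroup $G$, write $G(\tau^2)=\sum_{w\in G}\tau_w^2$, and similarly $G(\chi^2)$. These sums are nonzero, being products of factors $1+z+\dots+z^d$ with $z$ a power of $q$ [M2]. For $J$-dominant $\lambda$, Schlösser's *intermediate Macdonald polynomial* is
$$P_\lambda=\frac{\tau_{w_J}}{\chi_{w_J}W_{J,\lambda}(\tau^2)}\,UE_\lambda.\tag{3}$$
Finally, put
$$N(\mu)=\{\alpha\in R_J^+:\langle\mu,\alpha\rangle>0\},\qquad b_\alpha(\mu)=\mathbf b\bigl(\tau_\alpha,\upsilon_\alpha;q^{\langle\alpha^\vee,r(\mu)\rangle}\bigr).$$

**Theorem 1.** *Let $\lambda$ range over the $J$-dominant elements of $L$.*

**(a)** *If $\lambda$ is admissible, then $P_\lambda=e^{\bar\lambda}+{}$lower terms. Otherwise $P_\lambda=0$.*

**(b)** *The $P_\lambda$ with $\lambda$ admissible form an orthogonal basis of $A^\chi$. For $\epsilon=1$ this space is $A^{W_J}$.*

**(c)** *If $g=\sum g_\xi e^\xi\in K[L']^{W_J}$, then $g(Y)P_\lambda=g(-r(\lambda))P_\lambda$, where $g(x)=\sum g_\xi q^{\langle\xi,x\rangle}$.*

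**(d)** *If $\lambda$ is admissible, then*
$$\frac{(P_\lambda,P_\lambda)}{(E_{\bar\lambda},E_{\bar\lambda})}=\frac{W_J(\chi^2)}{W_{J,\lambda}(\tau^2)}\prod_{\alpha\in N(\lambda)}\frac1{\chi_\alpha\bigl(\chi_\alpha-b_\alpha(\lambda)\bigr)}.$$

In (d) it is understood that the denominators of the $b_\alpha(\lambda)$ are nonzero, as they are for generic labels and for $k'\ge0$. The same denominators occur in the formula of [S].

## 3. Proof of Theorem 1

### Two lemmas

If $s_i\mu=\mu$, then $T_ie^\mu=\tau_ie^\mu$. Suppose instead that $\mu-s_i\mu=na_i$ with $n>0$, and put $z=e^{a_i}$. Then $p(z)=(1-z^n)\,\mathbf b(\tau_i,\tilde\tau_i;z)$ is a polynomial of degree less than $n$. This is clear for even $n$, and for odd $n$ we have $\mathbf b(\tau_i,\tilde\tau_i;z)=(\tau_i-\tau_i^{-1})/(1-z)$. By (F1),
$$T_ie^\mu=(\tau_i-p(z))\,e^{s_i\mu},\qquad T_ie^{s_i\mu}=\tau_ie^\mu+p(z)\,e^{s_i\mu}.\tag{4}$$
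So, for every $\nu$, the exponents of $T_ie^\nu$ lie on the chord from $\nu$ to $s_i\nu$. Those other than the endpoints are strictly shorter than $\nu$.

**Lemma A.** *For all $i\in I_0$ and $\mu\in L$, we have $T_iE_\mu\in KE_\mu+KE_{s_i\mu}$.*

*Proof.* Write $\nu\preceq\mu$ if either $|\nu|<|\mu|$, or $|\nu|=|\mu|$ and $\nu-\mu\in C+\mathbb R\alpha_i$. This relation is transitive, and $\nu\le\mu$ implies $\nu\preceq\mu$ by (O1). Therefore
$$\operatorname{span}\{e^\nu:\nu\preceq\mu\}=\operatorname{span}\{E_\nu:\nu\preceq\mu\}.$$
By (4), this space is stable under $T_i$, and hence under $T_i^{-1}$.

Suppose $E_\nu$ occurs in $T_iE_\mu$. Then $\nu\preceq\mu$. Also
$$(E_\mu,T_i^{-1}E_\nu)=(T_iE_\mu,E_\nu)\ne0,$$
so $E_\mu$ occurs in $T_i^{-1}E_\nu$, and $\mu\preceq\nu$. As the simple roots are linearly independent, it follows that $|\nu|=|\mu|$ and $\nu\in\mu+\mathbb R\alpha_i$. This line meets this sphere only in $\mu$ and $s_i\mu$. ∎

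**Lemma B.** *Let $\lambda$ be $J$-dominant, and let all exponents of $f\in A$ have length at most $|\lambda|$. Then*
$$[\lambda]\,T_wf=\tau_w\,[w^{-1}\lambda]f\qquad(w\in W_J).$$

*Proof.* Let $|\mu|=|\lambda|$. Among the monomials of $f$, only $e^\mu$ and $e^{s_i\mu}$ can contribute to $[\mu]T_if$. Since $\deg p<n$, formula (4) and the case $s_i\mu=\mu$ give
$$[\mu]\,T_if=\tau_i\,[s_i\mu]f\qquad\text{if }\langle\mu,\alpha_i\rangle\ge0.\tag{5}$$

Now induct on $\ell(w)$, the case $w=1$ being trivial. Write $w=vs_j$ with $\ell(v)<\ell(w)$. Then $v\alpha_j\in R_J^+$, so $\langle v^{-1}\lambda,\alpha_j\rangle\ge0$. The exponents of $T_jf$ again have length at most $|\lambda|$. By induction and (5),
$$[\lambda]\,T_vT_jf=\tau_v\,[v^{-1}\lambda]\,T_jf=\tau_v\tau_j\,[s_jv^{-1}\lambda]f.\qquad∎$$

### Parts (a) and (b)

Let $V_\lambda$ be the span of the $E_\mu$ with $\mu\in W_J\lambda$. By (F3), $A$ is the orthogonal direct sum of the $V_\lambda$. By Lemma A, each $V_\lambda$ is stable under the $T_j$ with $j\in J$. Hence $A^\chi$ is the orthogonal direct sum of the spaces $V_\lambda^\chi=V_\lambda\cap A^\chi$, and $P_\lambda\in V^\chi_\lambda$ by (1).

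By (O1), Lemma B applies to every element of $V_\lambda$. For $f\in V_\lambda^\chi$ it says that
$$\chi_w\,[\lambda]f=\tau_w\,[w^{-1}\lambda]f\qquad(w\in W_J).\tag{6}$$
By triangularity, an element of $V_\lambda$ is determined by its coefficients at the points of $W_J\lambda$. So (6) shows that $f\mapsto[\lambda]f$ is injective on $V_\lambda^\chi$. In particular $\dim V_\lambda^\chi\le1$.

If $\lambda$ is not admissible, some $s_j$ fixes $\lambda$ and has $\chi_j=-\tau_j^{-1}\neq\tau_j$. Taking $w=s_j$ in (6) gives $[\lambda]f=0$. Thus $V_\lambda^\chi=0$ and $P_\lambda=0$.

Let $\lambda$ be admissible. By (2), $e^\lambda$ is the only monomial of $E_\lambda$ with exponent in $W_J\lambda$. Lemma B therefore gives
$$[\lambda]\,UE_\lambda=\sum_{w\in W_J}\chi_w\tau_w\,[w^{-1}\lambda]E_\lambda=\sum_{w\in W_{J,\lambda}}\chi_w\tau_w=W_{J,\lambda}(\tau^2).$$
So $[\lambda]P_\lambda=\tau_{w_J}/\chi_{w_J}$, and (6) with $w=w_J$ gives $[\bar\lambda]P_\lambda=1$. Hence $P_\lambda$ spans $V_\lambda^\chi$, and by (2),
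$$P_\lambda\in E_{\bar\lambda}+\sum_{\mu<\bar\lambda}KE_\mu.\tag{7}$$
This proves (a) and the first claim of (b).

For the second claim, note that $T_j-\tau_j=(\mathbf b(\tau_j,\tilde\tau_j;e^{a_j})-\tau_j)(1-s_j)$, where the first factor is a nonzero rational function. So $T_jf=\tau_jf$ if and only if $s_jf=f$. ∎

### Part (c)

By (F4), $r(\mu)\in W_Jr(\lambda)$ for every $\mu\in W_J\lambda$. So $g(Y)$ acts on all of $V_\lambda$ by the scalar $g(-r(\lambda))$. ∎

### Part (d)

Write $P=P_\lambda$. Since $\chi_w^*=\chi_w^{-1}$, unitarity gives
$$(T_wf,P)=\chi_w\,(f,P)\qquad(f\in A,\ w\in W_J).\tag{8}$$
From (3), (7) and (8) we get
$$(P,P)=\frac{\tau_{w_J}W_J(\chi^2)}{\chi_{w_J}W_{J,\lambda}(\tau^2)}\,(E_\lambda,P),\qquad (E_{\bar\lambda},P)=(E_{\bar\lambda},E_{\bar\lambda}).\tag{9}$$
It remains to compare $(E_\lambda,P)$ with $(E_{\bar\lambda},P)$. Put
$$\Pi(\mu)=\prod_{\alpha\in N(\mu)}\tau_\alpha\bigl(\chi_\alpha-b_\alpha(\mu)\bigr).$$

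Suppose that $\mu\in W_J\lambda$, that the denominators in $\Pi(\mu)$ are nonzero, and that $\langle\mu,\alpha_j\rangle>0$ for some $j\in J$. By Lemma A we can write $T_jE_\mu=\gamma E_{s_j\mu}+\beta E_\mu$.

Applying (5) to $f=T_j^{-1}E_\mu\in\gamma E_{s_j\mu}+KE_\mu$ gives $1=\tau_j\gamma$. Next apply the Bernstein relation to $E_\mu$ and take the coefficient of $E_\mu$. With $x=q^{\langle\alpha_j^\vee,r(\mu)\rangle}$, this gives
$$(x^{-1}-x)\beta=(\tau_j-\tau_j^{-1})x^{-1}+\upsilon_j-\upsilon_j^{-1},$$
that is, $\beta=b_{\alpha_j}(\mu)$. Thus $E_{s_j\mu}=\tau_j(T_j-b_{\alpha_j}(\mu))E_\mu$, and (8) yields
$$(E_{s_j\mu},P)=\tau_j\bigl(\chi_j-b_{\alpha_j}(\mu)\bigr)(E_\mu,P).$$

Since $s_j$ permutes $R_J^+\setminus\{\alpha_j\}$, we have $N(\mu)=\{\alpha_j\}\sqcup s_jN(s_j\mu)$. Also $b_{s_j\alpha}(\mu)=b_\alpha(s_j\mu)$ by (F4). So $\Pi(s_j\mu)$ is $\Pi(\mu)$ with the factor for $\alpha_j$ removed, and
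$$\Pi(\mu)\,(E_\mu,P)=\Pi(s_j\mu)\,(E_{s_j\mu},P).$$

Such a step is possible whenever $\mu\ne\bar\lambda$, and it increases $\mu$. Starting at $\lambda$, we therefore reach $\bar\lambda$, where $\Pi(\bar\lambda)=1$. Hence
$$\Pi(\lambda)\,(E_\lambda,P)=(E_{\bar\lambda},E_{\bar\lambda})\ne0.$$
Substitute this in (9). Finally, $\tau_{w_J}/\chi_{w_J}=\prod_{\alpha\in R_J^+}\tau_\alpha/\chi_\alpha$, and the factors with $\alpha\notin N(\lambda)$ equal $1$ because $\lambda$ is admissible. This gives (d). ∎

## 4. Spherical vectors

Let $\tilde{\mathfrak H}$ be the double affine Hecke algebra. Let $\mathfrak H_0$ and $\mathfrak H_J$ be the subalgebras generated by the $T_i$ with $i\in I_0$ and $i\in J$ respectively, and let $A'=K[L']$. In this section $h\cdot f$ denotes the action on $A$, and $f(X)$ is the element of $\tilde{\mathfrak H}$ corresponding to $f\in A$.

We use two facts from [M, §4.7]. The PBW theorem says that multiplication gives bijections
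$$A(X)\otimes\mathfrak H_0\otimes A'(Y)\to\tilde{\mathfrak H},\qquad A'(Y)\otimes\mathfrak H_0\otimes A(X)\to\tilde{\mathfrak H}.$$
The defining cross relation can be written
$$T_i\,f(X)=(s_if)(X)\,(T_i-\tau_i)+(T_i\cdot f)(X).\tag{10}$$
By (10), $\mathcal H=A(X)\mathfrak H_0=\mathfrak H_0A(X)$ is a subalgebra, and $f(X)$ commutes with $T_i$ whenever $s_if=f$.

Let $\phi:\mathfrak H_JA'(Y)\to K$ be an algebra homomorphism with $\phi(T_j)=\tau_j$ for $j\in J$. Let
$$\mathbb M=\tilde{\mathfrak H}\otimes_{\mathfrak H_JA'(Y)}K$$
be the induced module, and put $m=1\otimes1$. A vector $v\in\mathbb M$ is *spherical* if $T_iv=\tau_iv$ for all $i\in I_0$. Put
$$\pi_J=W_J(\tau^2)^{-1}\sum_{w\in W_J}\tau_wT_w,\qquad\pi=\pi_{I_0}.$$
By (1), $\pi_J$ projects any $\mathfrak H_J$-module onto the subspace where $T_j=\tau_j$ for all $j\in J$. Also $\pi\mathfrak H_0=K\pi$ and $\pi\pi_J=\pi$.

**Theorem 2.** *The map $\Gamma(f)=\pi f(X)m$ is an $A^{W_0}$-linear isomorphism from $A^{W_J}$ onto the space $\pi\mathbb M$ of spherical vectors.*

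Schlösser's map is a nonzero scalar multiple of $\Gamma$.

*Proof.* The map is $A^{W_0}$-linear because $A^{W_0}(X)$ commutes with $\pi$. The first PBW decomposition gives $\mathbb M=\mathcal H\otimes_{\mathfrak H_J}K$.

*Surjectivity.* We have $\pi\mathbb M=\pi\mathfrak H_0A(X)m=\pi A(X)m$. By (10), the map $f\mapsto f(X)m$ is $\mathfrak H_J$-linear. So for any $f\in A$,
$$\pi f(X)m=\pi\pi_Jf(X)m=\Gamma(\pi_J\cdot f),$$
and $\pi_J\cdot f\in A^{W_J}$.

*Injectivity.* Since $T_j\pi_J=\tau_j\pi_J$, the rule $hm\mapsto h\pi_J$ for $h\in\mathcal H$ defines a linear map $\mathbb M\to\mathcal H$. For $f\in A^{W_J}$ it sends $\Gamma(f)$ to
$$\pi f(X)\pi_J=\pi\pi_Jf(X)=\pi f(X).$$
By the second PBW decomposition, this vanishes only if $f=0$. ∎

## 5. The norm formula in Schlösser's notation

Let $v=w_Jw_{J,\lambda}$, where $w_{J,\lambda}$ is the longest element of $W_{J,\lambda}$. The inversion set of $v$ is $N(\lambda)$. Macdonald's $c$-function satisfies
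$$\mathbf c(t,u;z)=t-\mathbf b(t,u;z),\qquad \mathbf c(t^{-1},u^{-1};z)=t^{-1}+\mathbf b(t,u;z).$$
So, in the notation of [S], Theorem 1(d) reads
$$\frac{(P_\lambda,P_\lambda)}{(E_{w_J\lambda},E_{w_J\lambda})}=\epsilon(w_J)\,\frac{W_J^\lambda(\tau^{(\epsilon)2})}{\tau_v^{(\epsilon)}\;\mathbf c_{\epsilon k',S'}(v)(r_{k'}(\lambda))}.\tag{11}$$

The formula stated in [S, §4.4] differs from the one in the last line of its proof, and both differ from (11). A rank one example shows that a correction is needed.

Take type $A_1$ with $k=1$, $J=I_0$, $\epsilon=1$ and $\lambda=\alpha/2$, and put $X=e^\lambda$. Up to normalisation, the weight is $(1-X^2)(1-qX^{-2})$. We have
$$P_\lambda=X+X^{-1},\qquad E_{-\lambda}=X^{-1}+\frac{X}{1+q}.$$
Taking constant terms, their squared norms are $1+q$ and $(1+q+q^2)/(1+q)$. The ratio is $(1+q)^2/(1+q+q^2)$.

This agrees with (11), where $\tau=q^{1/2}$ and $q^{\langle\alpha^\vee,r(\lambda)\rangle}=q^2$. The two printed expressions give $q^{-1}$ and $q^{-1/2}(1+q)^2$ respectively.

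## References

[BDF] T. H. Baker, C. F. Dunkl and P. J. Forrester, *Polynomial eigenfunctions of the Calogero–Sutherland–Moser models with exchange terms*, in: Calogero–Moser–Sutherland Models (Montréal, 1997), Springer, 2000.

[B] W. Baratta, *Some properties of Macdonald polynomials with prescribed symmetry*, arXiv:1001.3134.

[D] V. V. Deodhar, *On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan–Lusztig polynomials*, J. Algebra 111 (1987), 483–506.

[FKM] E. Feigin, A. Khoroshkin and I. Makedonskyi, *Parahoric Lie algebras and parasymmetric Macdonald polynomials*, arXiv:2311.12673.

[G] B. Goodberry, *Type A partially-symmetric Macdonald polynomials*, arXiv:2311.12216.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[L] L. Lapointe, *$m$-Symmetric functions, non-symmetric Macdonald polynomials and positivity conjectures*, arXiv:2206.05177.

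[M] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge Tracts in Mathematics 157, Cambridge University Press, 2003.

[M2] I. G. Macdonald, *The Poincaré series of a Coxeter group*, Math. Ann. 199 (1972), 161–174.

[S] P. Schlösser, *Intermediate Macdonald polynomials and their vector versions*, SIGMA 22 (2026), 057, 34 pages; arXiv:2310.17362.

[V] V. Venkateswaran, *Affine Hecke algebras and symmetric quasi-polynomial duality*, arXiv:2308.10844.
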